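# Stable Coding for Parallel Linear Solvers at the Optimal Recovery Threshold with Quasi-Polynomial Block Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A maximum distance separable (MDS) code lets a master finish a linear computation from any $k$ of $n$ workers, each carrying a $1/k$ share of the load. Over the real numbers, decoding also amplifies errors. When a constant fraction of the workers straggle, the published worst-case bounds on this amplification are exponential in $n$. For codes with one symbol per worker, exponential growth is conjectured to be unavoidable. We show that it is avoidable when each worker holds a block of symbols of quasi-polynomial size. For all $k<n$ we construct a real MDS array code whose block size and worst-case amplification are both at most $2^{(\log n)^{O(1)}}$. It needs no extra worker and no extra storage. The code is fixed in advance, but its parity checks emulate a small program that reads the straggler pattern and moves the decoding matrix away from singularity. For iterative linear solvers with a fixed contraction factor, polylogarithmically many extra iterations and digits then compensate for any straggler pattern.

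**Index Terms.** Coded computing, stragglers, MDS array codes, condition number, iterative linear solvers.

## I. Introduction

Coded computing protects a parallel job from slow workers by encoding its inputs [2]. Yang, Grover and Kar [1] applied this idea to iterative solvers for linear inverse problems. They found that decoding from the $k$ fastest workers can magnify the remaining error greatly, because a square submatrix of the generator matrix is ill-conditioned. Haikin and Zamir had met the same effect in analog source coding [3]. The remedy in [1] is to combine the unfinished results of all workers, and the choice of code is left open there. When the stragglers return nothing, that remedy is unavailable, and the conditioning of the code is decisive.

Much later work concerns this conditioning. Real Vandermonde matrices are exponentially ill-conditioned [4]. With $s=n-k$ stragglers, Fahim and Cadambe obtain a worst-case condition number $O(n^{2s})$ [5]. Ramamoorthy and Tang obtain $O(n^{s+5.5})$ with two symbols per worker [6]. Das, Ramamoorthy and Vaswani give a computable bound for random convolutional codes [7].

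Random coding does not remove the exponential growth. At rate $1/2$, the worst square submatrix of a real Gaussian code has least singular value $4^{-k+o(k)}$, as Shmalo proved [8]. Balan and Wang conjecture that every real code with $n=2k-1$ and one symbol per worker has an exponentially bad submatrix [9].

The underlying question is whether the optimal recovery threshold forces exponential instability on codes of subexponential size. We prove that it does not. Our contributions are the following.

- For every $n$ and $k$, we construct an exactly MDS real array code with quasi-polynomial block size and quasi-polynomial worst-case amplification (Theorem III.1).
- We derive an error bound for coded iterative solvers that holds for every input and every straggler pattern (Theorem III.2).
- We introduce a method by which a fixed linear code emulates an encoder that knows the straggler pattern (Section III-C).

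The result is asymptotic, and its constants are far from practical. It does not settle the Balan–Wang conjecture, which concerns block size one.

## II. System Model and Problem Formulation

### A. Iterative solvers and stragglers

As in [1], we solve many linear systems with a common $N\times N$ iteration matrix $B$, by iterating $x\leftarrow Bx+Kr$. We group $kL$ problems into a batch. Their inputs, initial estimates and solutions are the columns of $R$, $X^{(0)}$ and $X^\star$. Put $E_0=X^{(0)}-X^\star$.

Each of the $n$ workers receives $L$ coded problems. By the deadline, worker $i$ has run $l_i$ iterations on them. We assume nothing about the $l_i$, and $n-k$ workers may fail to answer.

### B. Preliminaries on array codes

Logarithms are binary, $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_F$ is the Frobenius norm.

**Definition 1.** An $(n,k)$ array code of block size $L$ is a matrix $G=[G_1,\dots,G_n]\in\mathbb R^{kL\times nL}$ with orthonormal rows and blocks $G_i\in\mathbb R^{kL\times L}$. With $G_S=[G_i]_{i\in S}$, its amplification is
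$$\kappa(G)=\max_{S\subset[n],\ |S|=k}\|G_S^{-1}\|.$$

The code is MDS exactly when $\kappa(G)<\infty$. Since $\|G_S\|\le1$, the number $\kappa(G)$ also bounds every decoding condition number. Fewer than $k$ workers cannot determine the batch, so the threshold $k$ is optimal for this load.

We call a quantity *quasi-polynomial* if it is at most $2^{C(\log n)^C}$ for an absolute constant $C$.

## III. Stable Coded Computing of Linear Inverse Problems

### A. The coded algorithm

**Algorithm 1.**

1. *Encoding.* Send $RG_i$ and $X^{(0)}G_i$ to worker $i$.
2. *Parallel computing.* Each worker iterates until the deadline and returns its estimate $Y_i$.
3. *Decoding.* Let $S$ be the $k$ fastest workers. Output $\hat X=[Y_i]_{i\in S}\,G_S^{-1}$.

### B. Bounds on performance

**Theorem III.1.** There is an absolute constant $C$ such that, for all $1\le k<n$, there is a real $(n,k)$ array code $G$ with
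$$L\le 2^{C(\log n)^C}\qquad\text{and}\qquad \kappa(G)\le 2^{C(\log n)^C}.$$

The construction is in Section III-C and the proof is in Section VII.

**Theorem III.2.** Suppose that the answer of worker $i$ carries an arbitrary additional error $\Xi_i$, such as roundoff. Then Algorithm 1 satisfies
$$\|\hat X-X^\star\|_F\le\kappa(G)\Big(\max_{i\in S}\|B^{l_i}\|\,\|E_0\|_F+\|[\Xi_i]_{i\in S}\|_F\Big).$$

*Proof.* By linearity, $Y_i=X^\star G_i+B^{l_i}E_0G_i+\Xi_i$. The rows of $G$ are orthonormal, so $\sum_i\|E_0G_i\|_F^2=\|E_0\|_F^2$. Subtract $X^\star G_S$ from $[Y_i]_{i\in S}$ and multiply by $G_S^{-1}$. ∎

Suppose $\|B\|\le\theta<1$. With the code of Theorem III.1, the factor $\kappa(G)$ is offset by $(\log n)^{O(1)}/\log(1/\theta)$ extra iterations and $(\log n)^{O(1)}$ extra bits of precision.

The same codes can use the partial work of slow workers.

**Corollary III.1.** Suppose each worker's load is split into $\beta$ subtasks. There is a code for which any $k\beta$ completed subtasks determine the batch, with block size and amplification at most $2^{C(\log n\beta)^C}$.

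*Proof.* Apply Theorem III.1 to $(n\beta,k\beta)$ and give each worker $\beta$ blocks. ∎

### C. Construction of the code

We work over $\mathbb C$ and pass to $\mathbb R$ at the end. We may assume that $n$ is large, since Vandermonde codes cover the finitely many remaining cases after enlarging $C$. With $c$ the absolute constant of Lemma VII.2, put
$$u=\lceil\log n\rceil,\quad t=u^2,\quad Q=4n^2,\quad m=2^{u^{c+1}},\quad \Lambda=m^2,$$
$$H=2\Lambda^{28t},\quad \varepsilon=\frac1{m^5H^2},\quad N_0=\varepsilon^{-4},\quad L_0=N_0m^t,\quad b=\lfloor L_0/n\rfloor .$$
All these numbers, and $1/\varepsilon$, are quasi-polynomial. The number $m$ eventually exceeds every fixed power of $n$.

*1) An encoder that may read the straggler pattern.* Write $s_i=1$ if $i\in S$, and $s_i=0$ otherwise. A *switch of worker $i$* has a scalar input $w$ and a scalar output $p$. It is intended to satisfy $p=s_iw$. A *switched circuit* is an acyclic network of switches and fixed linear maps.

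We treat the vector $p$ of all switch outputs as free. The vector $w$ of switch inputs and the circuit output $y$ are then fixed linear functions of $p$ and the circuit input $x$.

For a given $S$, the *defect* of a switch is $p-s_iw$. Let $e$ be the vector of all defects. By acyclicity, $(x,e)$ determines $p$ linearly.

**Proposition III.1.** There is a switched circuit with input $x\in\mathbb C^{kL_0}$, output $y=(y_1,\dots,y_n)\in(\mathbb C^{L_0})^n$, and $b$ switches per worker, with the following properties. For every $S\subset[n]$,
$$y=\Phi_Sx+\varepsilon R_Se,\qquad w=F_Sx+F'_Se, \tag{1}$$
where $\|\Phi_S\|\le2n$ and $\|R_S\|,\|F_S\|,\|F'_S\|\le m$. If $|S|=k$, the square matrix $\Psi_S$ formed by the block rows of $\Phi_S$ in $S$ satisfies
$$\|\Psi_S^{-1}\|\le H/\varepsilon,\qquad \|\Psi_S^{-1}\|_F\le mH\sqrt{L_0}. \tag{2}$$

*Proof overview.* Take many Gaussian scalar codes. Perturb each by a small matrix polynomial evaluated on a grid of points on a torus. A suitable rotation of the grid, depending on $S$, keeps all grid points away from singular matrices.

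The grid points are eigenvalues of cyclic shifts of length $m$, and rotating them changes only the wrap-around entries. The rotation can be computed by a program of size far below $m$. Hence few switches suffice. The proof is in Sections VII-A to VII-D.

*2) Removing the dependence on the pattern.* A switch of worker $j$ asks for the equation $p-w=0$ when $j\in S$, and for $p=0$ when $j\notin S$. The first equation is easy to supply: let worker $j$ store $p-w$. The second must be supplied precisely when worker $j$ is absent.

We obtain it from another copy of the circuit. If $j\notin S$, that copy can be decoded without worker $j$. Its $j$-th output block is then known, and a parity check can tie $p$ to that block.

Let $h=\lceil\log(2\sqrt{nL_0})\rceil$. Take copies of the circuit indexed by $(a,i)\in\mathbb Z_h\times[n]$. Copy $(a,i)$ has free variables $x^{a,i},p^{a,i}$, and derived vectors $w^{a,i},y^{a,i}$. A subscript $j$ selects the part belonging to worker $j$. Put
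$$p_j^a=(p_j^{a,i})_{i\in[n]}\in\mathbb C^{nb},\qquad w_j^a=(w_j^{a,i})_{i\in[n]},\qquad v_j^a=y_j^{a,j}.$$
Draw independent Haar unitary matrices $U_j^a$ of order $L_0$, and split
$$U_j^av_j^a=(\mathrm{head}_j^a,\ \mathrm{tail}_j^a)\in\mathbb C^{nb}\times\mathbb C^{L_0-nb}.$$

With $\gamma=4m^2H$, the **message space** consists of all $(x,p)$ that satisfy the checks
$$p_j^{a+1}=\gamma\,\mathrm{head}_j^a\qquad(a\in\mathbb Z_h,\ j\in[n]). \tag{3}$$
The **symbols of worker $j$** are, for all $a\in\mathbb Z_h$,
$$y_j^{a,i}\ \ (i\ne j),\qquad \mathrm{tail}_j^a,\qquad p_j^a-w_j^a. \tag{4}$$

Neither (3) nor (4) depends on $S$. Each worker holds $L_1=hnL_0$ symbols. There are $hn(kL_0+nb)$ variables and $hn^2b$ checks. The difference is exactly $kL_1$, so the construction wastes nothing.

*Proof overview for Theorem III.1.* The checks form a feedback loop, since each layer $a$ operates the switches of the next. Defects enter (1) with the small factor $\varepsilon$. The loop therefore has small gain on average, although some directions have large gain. The random unitaries prevent such directions from lining up, so a full turn around the loop is a contraction. The proof is in Section VII-E.

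## IV. Comparison with Earlier Schemes

All the following codes have threshold $k$ and load $1/k$ per worker. The last column is for $n=2k$.

| Code | Block size | Worst-case conditioning |
|---|---|---|
| Real Vandermonde [4] | $1$ | at least $2^{\Omega(n)}$ |
| Chebyshev [5] | $1$ | at most $O(n^{n})$ |
| Rotation embedding [6] | $2$ | at most $2^{O(n\log n)}$ |
| Real Gaussian [8] | $1$ | $4^{k+o(k)}$ |
| Complex Gaussian [8] | $2$ real symbols | $2^{k+o(k)}$ |
| Theorem III.1 | $2^{(\log n)^{O(1)}}$ | at most $2^{(\log n)^{O(1)}}$ |

The schemes of [5], [6] also handle products of two encoded matrices. Ours applies to linear computations only.

The difficulty lies in exactness. At constant rate, giving each worker one extra symbol makes the decoding matrices tall. The Gaussian tail bounds of [10] and a union bound then give a condition number $O(L)$. For square matrices, the same argument loses a power of $\binom nk$ whatever the block size. Our construction escapes this loss because the rotation is chosen separately for each $S$.

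Several ingredients have earlier sources.

- Shift matrices and unit-circle evaluation points appear in [6], [7].
- Regularization by small Gaussian perturbations comes from smoothed analysis [11], [12].
- Writing a branching program as a linear system goes back to Valiant [13].
- Obtaining negated inputs from the constraint $|S|=k$ is a linear-algebraic analogue of Berkowitz's treatment of slice functions [14].
- Using logarithmically many perturbations at separated scales resembles the isolation method of [15].

## V. Analyzing the Computational Complexity

The construction is randomized. For large $n$ it succeeds, for all $S$ simultaneously, with probability at least $1-2^{-n}$. It takes quasi-polynomially many arithmetic operations, given the Gaussian and Haar samples.

Once $G$ is formed, the circuits play no further role. Encoding and decoding a batch take $O(nkL^2N)$ operations, plus $O(k^3L^3)$ to invert $G_S$. Each worker's computation and communication per original problem are the same as for a scalar MDS code.

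## VI. Conclusions

The optimal recovery threshold, minimum load and subexponential error amplification can be attained together by real codes of quasi-polynomial size. We have not obtained polynomial bounds, and our method does not appear to give them. It uses $\Theta(\log^2n)$ grid dimensions and programs of quasi-polynomial size. Whether block size and amplification can both be polynomial remains open, as does the scalar conjecture of [9].

## VII. Appendices

For an $n\times k$ matrix $A$, write $A_S$ for its rows in $S$. Singular values are listed in decreasing order. *Rounding* means rounding real and imaginary parts to multiples of $2^{-n}$. Put
$$\varepsilon_s=\varepsilon\Lambda^{-28u(s-1)}\quad(s\in[u]),\qquad \delta=\frac1{mQ},\qquad \Gamma=n^3 .$$

### A. The random matrices

Draw independent $n\times k$ standard complex Gaussian matrices and round them. Call them $A_\ell$ for $\ell\in[N_0]$, and $D_{s,\alpha}$ for $s\in[u]$, $\alpha\in\{\pm1\}^u$. Interpolate by
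$$D_s(z)=\sum_\alpha D_{s,\alpha}\prod_{g=1}^u\frac{1+\alpha_gz_g}2,\qquad z\in\mathbb C^u.$$
Thus $D_s$ is affine in each variable and $D_s(\alpha)=D_{s,\alpha}$.

**Lemma VII.1.** With probability at least $1-2^{-n-1}$, the following hold for all $|S|=k$.

1. All $A_\ell$ and $D_{s,\alpha}$ have norm at most $n$.
2. $N_0^{-1}\sum_\ell\min\{\sigma_{\min}((A_\ell)_S)^{-2},\varepsilon^{-2}\}\le2n^3$.
3. Let $T=\big(A_\ell+\sum_{s'<s}\varepsilon_{s'}D_{s'}(z^{(s')})\big)_S$, where $\ell$ and $s$ are arbitrary and all coordinates of the $z^{(s')}$ are rounded $mQ$-th roots of unity. Then some $\alpha$ satisfies $\sigma_{\min}(T+\varepsilon_s(D_{s,\alpha})_S)\ge\varepsilon_s/n^2$.

*Proof.* Each matrix violates item 1 with probability $e^{-\Omega(n^2)}$.

Let $X$ be a fixed $k\times k$ matrix and $\mathcal G$ a standard complex Gaussian matrix. If $\sigma_{\min}(X+\mathcal G)\le\eta$, some row is within $\sqrt k\,\eta$ of the span of the others. For each row this has probability at most $k\eta^2$. Rounding changes $\mathcal G$ by at most $n2^{-n}$ in norm. So the rounded matrix $\tilde{\mathcal G}$ satisfies
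$$\Pr\{\sigma_{\min}(X+\tilde{\mathcal G})\le\eta\}\le4n^2\eta^2\qquad(\eta\ge2^{-n/2}). \tag{5}$$

By (5), each summand in item 2 has mean at most $1+8n^2\ln(1/\varepsilon)\le n^3$. The summands are independent and lie in $[0,\varepsilon^{-2}]$. Hoeffding's inequality bounds the failure probability by $e^{-2n^6}$ for each $S$.

In item 3, $T$ is independent of the $2^u\ge n$ matrices $D_{s,\alpha}$. By (5), they all fail with probability at most $(4/n^2)^n$. There are at most $2^nN_0u(mQ)^t\le4^n$ cases. A union bound completes the proof. ∎

Fix matrices with these properties. Item 1 gives $\|D_s(z)\|\le n\prod_g(1+|z_g|)$. Hence $\|D_s(z)\|\le\Gamma$ if all $|z_g|\le2$. If one coordinate is instead allowed modulus up to $R\ge2$, the bound is $\Gamma R$.

### B. Choosing the rotations

For $0\le\nu<m$ and $0\le q<Q$, let
$$\zeta(\nu,q)=\exp\Big(2\pi\mathrm i\,\frac{\nu Q+q}{mQ}\Big).$$
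For fixed $q$ these are $m$ equally spaced points on the unit circle. We call $q$ their *rotation*.

Fix $\ell$ and $|S|=k$. For an index $(\nu_1,\dots,\nu_t)$, we choose rotations $q_1,\dots,q_t$ in order. The rotation $q_j$ may depend on $\ell$, $S$ and $\nu_1,\dots,\nu_{j-1}$, but not on $\nu_j$. Put $\zeta_j=\zeta(\nu_j,q_j)$, and let $z_j$ be its rounding.

Divide the $t$ coordinates into $u$ consecutive *stages* of $u$ coordinates. Write $\zeta^{(s)}$ and $z^{(s)}$ for stage $s$. Define
$$T_0=(A_\ell)_S,\qquad T_s=T_{s-1}+\varepsilon_sD_s(z^{(s)})_S .$$
If $j$ is the $g$-th coordinate of stage $s$, its *test polynomials* are
$$f_\beta(z)=\det\Big(T_{s-1}+\varepsilon_sD_s(z^{(s)}_1,\dots,z^{(s)}_{g-1},z,\beta)_S\Big),\qquad\beta\in\{\pm1\}^{u-g}.$$
There are fewer than $n$ of them, each of degree at most $k$.

A *branching program* is an acyclic directed graph with a start node and labelled sinks. Each other node reads one bit $s_i$ and has one outgoing edge for each value of that bit.

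**Lemma VII.2.** There is an absolute constant $c$ for which the rotations can be chosen so that:

1. for every $\nu_j$, the point $z_j$ is at distance at least $\delta$ from every root of every nonzero test polynomial of coordinate $j$;
2. for fixed $\ell,\nu_1,\dots,\nu_{j-1}$, the rotation $q_j$ is computed from $(s_1,\dots,s_n)$ by a branching program with at most $W=2Q\,2^{u^c}$ non-sink nodes.

*Proof.* We use Neff's theorem [16]. Given an integer polynomial of degree $d$ with $\tau$-bit coefficients, all its roots can be approximated within $2^{-\mu}$ in NC. That is, Boolean circuits of polynomial size and of depth polylogarithmic in $d+\tau+\mu$ suffice. Determinants, iterated sums and products, and division are also in NC [17], [18].

Hard-wire the matrices, the earlier indices, and the $Q$ possible values of each earlier $z_{j'}$. The test polynomials have dyadic complex coefficients with $n^{O(1)}$ bits. These coefficients are computed in NC from $S$ and the earlier rotations.

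Multiply each nonzero test polynomial by the polynomial with conjugate coefficients, and clear denominators. Approximate all roots within $2^{-n}$. This gives fewer than $2n^2$ points $\tilde\rho$.

For each $\tilde\rho$ with $1/2\le|\tilde\rho|\le3/2$, compute $mQ\arg(\tilde\rho)/2\pi$ within $0.1$. This is in NC: rotate $\tilde\rho$ close to the positive axis by a $16$th root of unity, and sum $O(n)$ terms of the series for the logarithm. Round the result to the nearest integer, and forbid its residue modulo $Q$. Since $Q=4n^2$, some residue is not forbidden. Let $q_j$ be the least one.

Every $\zeta(\nu,q_j)$ now differs in angle from each such $\tilde\rho$ by at least $0.8\pi\delta$. Its distance from every approximate root is therefore at least $1.5\delta$. The rounding and approximation errors are $O(2^{-n})$, which proves item 1.

Composing at most $t=u^2$ such steps gives a circuit of fan-in two and depth at most $u^c$, for an absolute constant $c$. We used only that $mQ\le2^{n/2}$ and that the $\varepsilon_s$ are powers of two in $[2^{-n},1]$. So $c$ does not depend on the choice of $m$, and the definition of $m$ is not circular. When $|S|\ne k$, let the circuit output $0$.

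Each output bit unfolds into a formula with at most $2^{u^c}$ leaves. It is therefore computed by a branching program with that many non-sink nodes. Computing the bits of $q_j$ in succession uses fewer than $2Q$ copies of these programs. ∎

Since $m=2^{u^{c+1}}$, any bound of the form $n^{O(1)}W^2$ is at most $m$ for large $n$.

### C. Every grid point is well conditioned

A determinant of degree $k$ could lose a factor $\delta^k$ near its roots, which is too much. The next lemma shows that the loss is governed by the number of small singular values, and that one stage halves this number.

**Lemma VII.3.** Let $r\ge1$ be real. If at most $r$ singular values of $T_{s-1}$ are below $\varepsilon_s\Lambda^{u+3}$, then fewer than $r/2$ singular values of $T_s$ are below $\varepsilon_s\Lambda^{-24u}$.

*Proof.* Let $\sigma_1,\dots,\sigma_k$ be the singular values of $T_{s-1}$. Call $\sigma_i$ *small* if it is below $\varepsilon_s\Lambda^{u+3}$, and *large* otherwise. Put
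$$\Pi=\prod_i\max\{\sigma_i,\varepsilon_s\},\qquad R=\Lambda^{u+2},\qquad P(z)=\det\big(T_{s-1}+\varepsilon_sD_s(z)_S\big).$$

*An upper bound.* Suppose one coordinate of $z$ has modulus at most $R$ and the others at most $2$. The perturbation then has norm at most $\varepsilon_s\Gamma R$. By Weyl's inequality, a large singular value grows by a factor at most $1+1/n$. A small one becomes at most $2\Gamma R\max\{\sigma_i,\varepsilon_s\}$. Thus
$$|P(z)|\le3(2\Gamma R)^r\,\Pi\le\Lambda^{(u+3)r}\,\Pi. \tag{6}$$

*A good starting point.* Take $\alpha$ from item 3 of Lemma VII.1. At $z=\alpha$, the $i$-th singular value is at least $\max\{\sigma_i-n\varepsilon_s,\ \varepsilon_s/n^2\}$. This is at least $(1-\frac1{2n})\sigma_i$ for a large $\sigma_i$. It is at least $\max\{\sigma_i,\varepsilon_s\}/(2n^3)$ for a small one. Hence $|P(\alpha)|\ge\Lambda^{-r}\Pi$.

*Moving one coordinate at a time.* Put $d_0=r$ and $d_g=(1+1/u)d_{g-1}+3r$. We claim that
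$$|P(z^{(s)}_1,\dots,z^{(s)}_g,\alpha_{g+1},\dots,\alpha_u)|\ge\Lambda^{-d_g}\Pi. \tag{7}$$
The case $g=0$ has just been proved. Assume (7) for $g-1$, and let $f$ be the test polynomial with $\beta=(\alpha_{g+1},\dots,\alpha_u)$. Then $|f(\alpha_g)|\ge\Lambda^{-d_{g-1}}\Pi$.

Let $J$ be the number of roots of $f$ within distance $6n$ of $\alpha_g$, with multiplicity. Apply Jensen's formula on the disc of radius $R-1$ about $\alpha_g$. By (6),
$$\Big(\frac{R-1}{6n}\Big)^{J}\le\Lambda^{(u+3)r+d_{g-1}}.$$
Since $(R-1)/(6n)\ge\Lambda^{u+1}$, we obtain $J\le2r+d_{g-1}/u$.

Now factor over the roots $\rho$ of $f$:
$$\frac{|f(z^{(s)}_g)|}{|f(\alpha_g)|}=\prod_\rho\frac{|z^{(s)}_g-\rho|}{|\alpha_g-\rho|}.$$
By Lemma VII.2, each of the $J$ nearby roots contributes at least $\delta/(6n)\ge1/\Lambda$. Each other root contributes at least $1-\frac1{2n}$, because $|z_g^{(s)}-\alpha_g|\le3$. The product is therefore at least $\Lambda^{-J-1}$. This proves (7).

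*Counting small singular values.* The recursion gives $d_u\le(1+1/u)^u(r+3ur)\le11ur$. Thus $|\det T_s|\ge\Lambda^{-11ur}\Pi$.

Suppose $r'$ singular values of $T_s$ are below $\varepsilon_s\Lambda^{-24u}$. Bounding the others by Weyl's inequality gives
$$|\det T_s|\le3(1+\Gamma)^r\Lambda^{-24ur'}\Pi<\Lambda^{r-24ur'}\Pi.$$
Hence $24ur'<12ur$, as required. ∎

**Corollary VII.1.** For every $\ell$, every $|S|=k$ and every index $(\nu_1,\dots,\nu_t)$,
$$\sigma_{\min}\Big(\big(A_\ell+\textstyle\sum_s\varepsilon_sD_s(\zeta^{(s)})\big)_S\Big)\ge\varepsilon/H .$$

*Proof.* We have $\varepsilon_{s+1}\Lambda^{u+3}\le\varepsilon_s\Lambda^{-24u}$. So Lemma VII.3 applies in stage $s$ with $r=n/2^{s-1}\ge1$. After stage $u$, fewer than $n/2^u\le1$ singular values lie below the last threshold. Therefore $\sigma_{\min}(T_u)\ge\varepsilon\Lambda^{-28t}=2\varepsilon/H$. Replacing each $z_j$ by $\zeta_j$ changes the matrix by at most $\varepsilon n^{O(1)}2^{-n}\le\varepsilon/H$. ∎

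### D. Proof of Proposition III.1

*1) Multiplying by a scalar that depends on $S$.* Let $\lambda(S)$ have modulus one and be computed by a branching program with at most $W$ non-sink nodes. We turn the program into a switched circuit.

Feed an input $\xi$ to the start node. At a node reading $s_i$, feed the sum $w$ of the arriving signals to a switch of worker $i$. Send its output $p$ along the $1$-edge, and send $w-p$ along the $0$-edge. The circuit output is the sum of the signals at the sinks, each multiplied by its label.

Without defects, $\xi$ follows the computation path and the output is $\lambda(S)\xi$. A defect injects two signals of its own modulus, and each follows a single path to a sink. So the output error is at most $2W\|e\|$, and every switch input has modulus at most $|\xi|+2W\|e\|$.

*2) Realizing the grid.* Let $\mathbf e_0,\dots,\mathbf e_{m-1}$ be the standard basis of $\mathbb C^m$. Let $\mathcal N$ be the shift with $\mathcal N\mathbf e_a=\mathbf e_{a+1}$ for $a<m-1$ and $\mathcal N\mathbf e_{m-1}=0$. Put
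$$\mathcal C(q)=\mathcal N+\exp(2\pi\mathrm iq/Q)\,\mathbf e_0\mathbf e_{m-1}^*.$$
This unitary matrix has eigenvalues $\zeta(\nu,q)$. Its eigenvector matrix is
$$\mathcal F(q)=\big(\zeta(\nu,q)^{-a}/\sqrt m\big)_{a,\nu}.$$
Note that $\mathcal F(q)$ is a diagonal unitary matrix times the fixed Fourier matrix $\mathcal F(0)$.

Fix $\ell$. Starting from $V_0=1$, define
$$V_j=(V_{j-1}\otimes I_m)\bigoplus_{\nu_1,\dots,\nu_{j-1}}\mathcal F(q_j),$$
$$Z_j=\Big[(V_{j-1}\otimes I_m)\Big(\bigoplus_{\nu_1,\dots,\nu_{j-1}}\mathcal C(q_j)\Big)(V_{j-1}\otimes I_m)^*\Big]\otimes I_{m^{t-j}}.$$
The matrix $V_j$ diagonalizes the bracket. The later factors of $V_t$ are block diagonal in $\nu_1,\dots,\nu_j$. Hence $V_t^*Z_jV_t$ is diagonal, with entry $\zeta_j$ at index $(\nu_1,\dots,\nu_t)$. In particular, $Z_1,\dots,Z_t$ are commuting unitary matrices.

Only a small part of $Z_j$ depends on $S$:
$$Z_j=I\otimes\mathcal N\otimes I+\Theta_j\otimes\mathbf e_0\mathbf e_{m-1}^*\otimes I,$$
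$$\Theta_j=V_{j-1}\,\mathrm{diag}\big(\exp(2\pi\mathrm iq_j/Q)\big)\,V_{j-1}^*.$$
The second term acts on $m^{t-1}$ coordinates. It is a product of fixed unitary matrices and at most $2t$ diagonal unitary matrices. Each diagonal entry is a function of a single rotation. By Lemma VII.2, step 1 implements that entry with at most $W$ switches.

*3) The circuit.* Expand $D_s(z)=\sum_{I\subset[u]}\hat D_{s,I}\prod_{g\in I}z_g$. Each coefficient is a signed average of the $D_{s,\alpha}$, so it has norm at most $n$. Let $Z^{s,I}$ be the corresponding product of the matrices $Z_j$ of stage $s$.

For each $\ell$, use step 2 to implement
$$A_\ell\otimes I+\sum_{s,I}\varepsilon_s\,\hat D_{s,I}\otimes Z^{s,I}:\ \mathbb C^k\otimes\mathbb C^{m^t}\to\mathbb C^n\otimes\mathbb C^{m^t}. \tag{8}$$
Take the direct sum over $\ell\in[N_0]$. The resulting map without defects is $\Phi_S$.

For each $\ell$ there are $n^{O(1)}$ diagonal layers, each with $km^{t-1}$ entries. The number of switches is at most $n^{O(1)}Wm^{t-1}\le m^t/n$. So the whole circuit has at most $b$ switches. Add unused switches with input zero until every worker has exactly $b$.

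Within each product $Z^{s,I}$, all intended operations are contractions, so the errors of the layers add. By step 1, the output error is at most $\varepsilon n^{O(1)}W\|e\|$. Likewise $\|w\|\le n^{O(1)}W^2(\|x\|+\|e\|)$. Direct sums preserve these operator bounds. This gives (1) with $\|R_S\|,\|F_S\|,\|F'_S\|\le m$.

*4) Conditioning.* Conjugation by $V_t$ turns (8) into the direct sum of the matrices $A_\ell+\sum_s\varepsilon_sD_s(\zeta^{(s)})$. The perturbation of $A_\ell$ has norm at most $\varepsilon n^4$, so $\|\Phi_S\|\le2n$. Corollary VII.1 gives the first bound in (2).

Put $\mu_\ell=\sigma_{\min}((A_\ell)_S)$. The $k\times k$ blocks belonging to $\ell$ always have inverse norm at most $H/\varepsilon$. If $\mu_\ell\ge2\varepsilon n^4$, they have inverse norm at most $2/\mu_\ell$. In both cases the inverse norm is at most $2n^4H\min\{\mu_\ell^{-1},\varepsilon^{-1}\}$. Item 2 of Lemma VII.1 now gives
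$$\|\Psi_S^{-1}\|_F^2\le km^t\cdot4n^8H^2\cdot2n^3N_0\le m^2H^2L_0. \qquad∎$$

### E. Proof of Theorem III.1

We use the concentration inequality of Meckes and Meckes [19, Appendix]. Let $\phi$ be a function of independent Haar unitary matrices of order $L_0$. Suppose $\phi$ is $\lambda$-Lipschitz for the $\ell_2$-sum of the Frobenius metrics. Then
$$\Pr\{\phi\ge\mathbb E\phi+\eta\}\le\exp\big(-L_0\eta^2/(12\lambda^2)\big).$$

**Lemma VII.4.** Let $X$ be a fixed matrix on $(\mathbb C^{L_0})^d$, where $d\le n$, with
$$\|X\|_F\le\sqrt{L_0}/4,\qquad\|X\|\le1/\varepsilon. \tag{9}$$
Let $U^a$, $a\in\mathbb Z_h$, be block diagonal with independent Haar blocks of order $L_0$. With probability at least $1-h^2\exp(-\varepsilon^{-2}/192)$,
$$\|XU^{a+g-1}\cdots XU^{a+1}XU^a\|\le2^{-g}\sqrt{nL_0}\qquad(a\in\mathbb Z_h,\ 1\le g\le h). \tag{10}$$

*Proof.* Fix a nonzero matrix $T$. Let $X_j$ be the block columns of $X$ and $T_j$ the block rows of $T$. Then
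$$\mathbb E\|XU^aT\|_F^2=\frac1{L_0}\sum_j\|X_j\|_F^2\|T_j\|_F^2\le\frac{\|T\|_F^2}{16}.$$
The function $\|XU^aT\|_F$ is $\|T\|_F/\varepsilon$-Lipschitz. It therefore exceeds $\|T\|_F/2$ with probability at most $\exp(-L_0\varepsilon^2/192)$, and $L_0\ge\varepsilon^{-4}$.

The unitaries in each product are independent. Apply the estimate conditionally, one factor at a time, starting from $T=I$. Then take a union bound over $a$ and $g$. ∎

Suppose (10) holds and $v^{a+1}=XU^av^a+r^a$ for all $a\in\mathbb Z_h$. Iterate this relation $h$ times. The full product has norm at most $1/2$ by the choice of $h$. Hence
$$\max_a\|v^a\|\le4\sqrt{nL_0}\,\max_a\|r^a\|. \tag{11}$$
By taking adjoints, (11) also holds for the recurrence $v^a=(U^a)^*X^*v^{a+1}+r^a$.

Fix $|S|=k$ and an arbitrary vector $(x,p)$, which need not satisfy the checks. Let $\rho$ be the norm of the vector consisting of the residuals of (3) and the symbols (4) of the workers in $S$. Write $\mathcal O(\rho)$ for a vector whose norm is at most a quasi-polynomial multiple of $\rho$. We show that
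$$(x,p)=\mathcal O(\rho). \tag{12}$$

For $j\in S$, the defects $e_j^{a,i}=p_j^{a,i}-w_j^{a,i}$ are received symbols, so they are $\mathcal O(\rho)$. For $j\notin S$, we have $e_j^{a,i}=p_j^{a,i}$.

Write $y_S$ for the output blocks in $S$, and $R_{S,S}$ for the block rows of $R_S$ in $S$. In every copy, (1) gives
$$x=\Psi_S^{-1}(y_S-\varepsilon R_{S,S}\,e), \tag{13}$$
$$y=\Phi_S\Psi_S^{-1}y_S+\varepsilon\Upsilon e,\qquad \Upsilon=R_S-\Phi_S\Psi_S^{-1}R_{S,S}. \tag{14}$$
By Proposition III.1,
$$\|\Upsilon\|_F\le3nm^2H\sqrt{L_0},\qquad\|\Upsilon\|\le3nmH/\varepsilon .$$

*1) The absent workers.* Let $i\notin S$. All of $y_S^{a+1,i}$ consists of received symbols. By (14), $v_i^{a+1}$ equals $\varepsilon$ times the $i$-th block of $\Upsilon e^{a+1,i}$, up to $\mathcal O(\rho)$.

For $j\notin S$, check (3) says that $e_j^{a+1,i}$ is $\gamma$ times the $i$-th group of $b$ coordinates of $\mathrm{head}_j^a$, up to $\mathcal O(\rho)$. So the vector $v^a=(v_j^a)_{j\notin S}$ satisfies
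$$v^{a+1}=X_0U^av^a+\mathcal O(\rho),\qquad U^a=\bigoplus_{j\notin S}U_j^a .$$

The matrix $X_0$ depends on $S$, but not on $a$ or on the Haar matrices. Up to permutation and padding with zeros, it is block diagonal. Its blocks are submatrices of $\gamma\varepsilon\Upsilon$ taken from disjoint sets of rows. Therefore
$$\|X_0\|_F\le\frac{12n}m\sqrt{L_0},\qquad\|X_0\|\le12nm^3H^2.$$
Thus $X_0$ satisfies (9).

On the event (10) for $X_0$, inequality (11) gives $v_j^a=\mathcal O(\rho)$ for all $j\notin S$. By (3), **all defects in all copies** are then $\mathcal O(\rho)$. By (13), $x^{a,i}=\mathcal O(\rho)$ for $i\notin S$.

*2) The present workers.* Let $i\in S$. The only block of $y_S^{a,i}$ that is not a received symbol is $v_i^a$. By (13),
$$x^{a,i}=\Psi_S^{-1}\iota_iv_i^a+\mathcal O(\rho), \tag{15}$$
where $\iota_i$ inserts a vector into block $i$.

For $j\in S$, the tails are received. So (3) gives
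$$U_j^av_j^a=(\gamma^{-1}p_j^{a+1},\,0)+\mathcal O(\rho).$$
Since all defects are $\mathcal O(\rho)$, (1) gives $p_j^{a+1,i}=(F_Sx^{a+1,i})_j+\mathcal O(\rho)$ for every $i$. This is $\mathcal O(\rho)$ for $i\notin S$, and we substitute (15) for $i\in S$. The vector $v^a=(v_j^a)_{j\in S}$ then satisfies
$$v^a=(U^a)^*X_1v^{a+1}+\mathcal O(\rho),\qquad U^a=\bigoplus_{j\in S}U_j^a .$$

Again $X_1$ does not depend on $a$ or on the Haar matrices. Up to permutation and padding it is block diagonal. Its blocks are submatrices of $\gamma^{-1}F_S\Psi_S^{-1}$ taken from disjoint sets of columns. Therefore
$$\|X_1\|_F\le\frac{m\cdot mH\sqrt{L_0}}\gamma=\frac{\sqrt{L_0}}4,\qquad\|X_1\|\le\frac{mH}{\gamma\varepsilon}\le\frac1\varepsilon .$$

On the event (10) for $X_1^*$, we obtain $v_j^a=\mathcal O(\rho)$ for $j\in S$. Equation (15) now bounds the remaining vectors $x^{a,i}$. Equation (1) bounds $w$, and the bounds on $w$ and $e$ bound $p$. This proves (12).

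We used two events from Lemma VII.4 for each $S$. They all hold together with probability at least $1-2^{n+1}h^2\exp(-\varepsilon^{-2}/192)$, which exceeds $1-2^{-n-1}$.

*3) The generator matrix.* By the count in Section III-C, the checks together with the symbols of any $k$ workers form a square system. By (12) this system is invertible. Hence the checks are independent, and the message space has dimension exactly $kL_1$.

Choose an orthonormal basis of the message space. Let $\mathcal E\in\mathbb C^{nL_1\times kL_1}$ map a message to all the symbols, and let $\mathcal E_S$ consist of its block rows in $S$. By (12), $\|\mathcal E_S^{-1}\|$ is quasi-polynomial for every $|S|=k$. The norm $\|\mathcal E\|$ is also quasi-polynomial, by (1) with $S=\emptyset$, where $e=p$.

The matrix $\mathcal E(\mathcal E^*\mathcal E)^{-1/2}$ has orthonormal columns. Its block rows in $S$ have inverse norm at most $\|\mathcal E\|\,\|\mathcal E_S^{-1}\|$.

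Finally, replace each complex entry $\xi+\mathrm i\eta$ by $\begin{pmatrix}\xi&-\eta\\ \eta&\xi\end{pmatrix}$ and transpose. This preserves singular values, apart from doubling their multiplicities. The result is a real $(n,k)$ array code $G$ with block size $L=2hnL_0$, and both $L$ and $\kappa(G)$ are quasi-polynomial. ∎
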